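\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HHom}{\mathscr{H}om}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\ppp}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
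\newcommand{\ts}{\otimes}
\newcommand{\tra}{{}^{\mathrm{t}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}

\begin{document}

\title{Recovering skew-symmetric forms from their degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-dimensional space of skew-symmetric forms on $\C^n$ gives a map
$\OO^m\to\Omega(2)$ on $\p^{n-1}$. For $4\le m\le 2n-5$ and $m\ne n-1$, we
prove that taking the degeneracy locus is an open immersion into the Hilbert
scheme wherever this locus has the expected dimension and is a local complete
intersection in codimension two. Codimension one is not enough.

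For $3\le m\le 2n-4$, with $m\ne n-1$ and $(m,n)\neq(3,6)$, we prove that every
reduced degeneracy locus of the expected dimension determines the space of
forms. Together with a result for $m=n-1$, this settles generic injectivity
and dominance for all $m$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge 4$, and let $U$ be an
$m$-dimensional subspace of $\wedge^2V^*=\HH^0(\p(V),\Omega_{\p(V)}(2))$.
Denote by $X_U$ the subscheme of $\p(V)$ defined by the maximal minors of the
evaluation map:
\[
\phi:U\ts\OO_{\p(V)}\to\Omega_{\p(V)}(2).
\]
For general $U$, this scheme is non-empty exactly when $2\le m\le 2n-4$. Its
codimension is then:
\[
c=|n-1-m|+1.
\]

In the language of line geometry, $U$ is a linear system of line complexes.
Its base scheme is a linear section $Z_U$ of the Grassmannian $\G(2,V)$. For
$m\le n-1$, the points of $X_U$ are the centers of the complexes. One finds in
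this way the projected Veronese surface for $(m,n)=(3,5)$, the elliptic sextic
scroll for $(3,6)$, Palatini's threefold for $(4,6)$ and the Segre cubic for
$(4,5)$. For $m\ge n-1$, the locus $X_U$ is swept out by the lines of $Z_U$, so
its support is a resonance variety in the sense of \cite{PS}, see also
\cite{AS}.

Let $\cG\subset\G(m,\wedge^2V^*)$ be the open set where $X_U$ has codimension
$c$. We study the morphism:
\[
\rho:\cG\to\Hilb(\p(V)),\qquad U\mapsto X_U.
\]
We write $\cH_m(V)$ for the union of the components of the Hilbert scheme
that contain its image.

The first result on $\rho$ goes back to Castelnuovo \cite{Ca}, and gives
birationality onto $\cH_m(V)$ for $(m,n)=(3,5)$. For $(3,6)$ the map is dominant
of degree $4$, see \cite{BM}. Fania and Mezzetti \cite{FM} proved birationality
for $(4,6)$. Faenzi and Fania \cite{FF} treated even $n\ge 2m-2$, where the
general $X_U$ is a smooth Palatini scroll. They showed that $\rho$ is birational
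if $m\ge4$, and generically injective if $m=3$ and $n\ge8$.

The strongest result so far is due to Tanturri \cite{T1}: the map $\rho$ is
birational for $4\le m\le n-2$, and it is generically injective but not
dominant for $m=3$, $n\ge7$. He also described the case $m=2$ in \cite{T2}.
His theorems concern a general $U$, and they stop at $m=n-2$. The loci with
$m=n-1$ and $m=n$ were recently studied by Bolognesi, Ciliberto and Verra
\cite{BCV}, who mention the Hilbert scheme for $m=n$ as an open question. For
$(m,n)=(5,6)$, Flamini and Sernesi \cite{FS} reconstruct a general $Z_U$ from
its curve of lines, which is the singular locus of $X_U$.

Here we cover the whole range of $m$, and we replace generality by explicit
conditions. We say that $X_U$ \emph{determines} $U$ if $\rho^{-1}(\rho(U))=\{U\}$
as a set. A scheme is \emph{lci in codimension $j$} if it is a local complete
intersection outside a closed subset of codimension greater than $j$.

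\begin{theorem*}
Let $n\ge4$ and $3\le m\le 2n-4$.
\begin{enumerate}[A)]
\item Assume $4\le m\le 2n-5$ and $m\ne n-1$. Then $\rho$ is an open immersion
on the dense open set of all $U\in\cG$ such that $X_U$ is lci in codimension
two. If $c=2$, it is an open immersion on the whole of $\cG$. In particular,
the Hilbert scheme is smooth of dimension $m\left(\binom n2-m\right)$ at all
these points.
\item Assume $m\ne n-1$ and $(m,n)\ne(3,6)$. If $U\in\cG$ and $X_U$ is reduced,
then $X_U$ determines $U$. If $m=3$ or $m\ge n-2$, then $\rho$ is injective on
the whole of $\cG$.
\item Assume $m=n-1$ and $n\ge6$. If $Z_U$ is smooth of dimension $n-3$, then
$U\in\cG$ and the hypersurface $X_U$ determines $U$.
\item Assume that $m\ge5$ and $n-m\ge4$ is even, or that $(m,n)=(4,7)$. Then
there is $U\in\cG$ such that $X_U$ is lci in codimension one and is a singular
point of the Hilbert scheme.
\end{enumerate}
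\end{theorem*}

Part A) applies to every smooth $X_U$ of the expected dimension, and D) shows
that its hypothesis cannot be weakened to codimension one. Part C) says for
instance that every smooth Fano threefold of degree $14$ in $\G(2,\C^6)$ is
determined by the quartic swept out by its lines. Adding the known cases, we
obtain a complete list.

\begin{corollary*}
Let $n\ge4$ and $2\le m\le2n-4$.
\begin{enumerate}[i)]
\item The map $\rho$ is generically injective, except for $m=2$, $n\ge5$, where
its general fibre has positive dimension, and for $(m,n)=(3,4),(3,6),(4,5)$,
where it has $2$, $4$, $6$ points respectively.
\item The map $\rho$ dominates $\cH_m(V)$, except for $m=3$, $n\ge7$, and for
$m\in\{n-1,2n-4\}$, $n\ge5$.
\end{enumerate}
\end{corollary*}

\begin{remark}
Following \cite{FF,T1}, we work with the cokernel of $\phi$ or of its
transpose. This is also how deformations of determinantal schemes are usually
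studied, under depth conditions like the one in A), see Kleppe \cite{Kl}. The
statement for $c=2$ is an analogue of Ellingsrud's theorem \cite{El}, and the
examples in D) were suggested by Pinkham's cone over the rational normal
quartic \cite{Pi}. The role of $\omega_{X_U}(2)$ for Palatini's threefold is
explained in \cite{Ot}. In B), we recover $U$ from the sections of this sheaf,
from their first derivatives, or from their linear syzygies, according to the
range of $m$.

We do not know whether reducedness can always be dropped in B), see Problem
\ref{problem}.
\end{remark}

\section{Basic constructions}

This section collects standard facts. We write $\p(A)$ for the space of
$1$-dimensional subspaces of a vector space $A$, and $\ppp(\sL)$ for the Proj of
the symmetric algebra of a sheaf $\sL$. We put:
\[
P=\p(V),\qquad E=\Omega_P(2),\qquad F=E^*,\qquad d=c-1=|n-1-m|.
\]
We usually omit the subscript $U$. Objects attached to a second subspace $U'$
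carry a prime.

\subsection{Skew-symmetric forms and degeneracy loci}\label{loci}

Let $K_u\subset V$ be the kernel of a form $u$. The value of $u\in\HH^0(E)$ at
$[v]$ is $u(v,\cdot)$, so the kernel of $\phi$ at $[v]$ is
$U_v=\{u\in U\mid v\in K_u\}$. To treat all values of $m$ together, we define
$\psi:\cA\to\cB$ as:
\[
\begin{array}{ll}
\tra\phi:F\to U^*\ts\OO_P & \mbox{if $m\le n-2$,}\\[2pt]
\phi:U\ts\OO_P\to E & \mbox{if $m\ge n-1$.}
\end{array}
\]
The rank of $\cA$ exceeds that of $\cB$ by $d$. Let $\pi:\cB\to\sL$ be the
cokernel of $\psi$. Let $D\subset X$ be the closed set where the fibre of $\sL$
has dimension at least $2$, and put $X^\circ=X\setminus D$. Along $X^\circ$, the
scheme $X$ is locally defined by $c$ equations and $\sL$ is a line bundle on it.

Set $Y=\ppp(\sL)$. The projection $q:Y\to X$ is an isomorphism over $X^\circ$,
and its fibres over $D$ are linear spaces of positive dimension. If $m\le n-2$,
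then $Y$ is the subscheme of $\p(U)\times P$ defined by $v\in K_u$. If
$m\ge n-1$, then $Y$ is the universal line over $Z$. In both cases we denote by
$p$ the projection of $Y$ to $\p(U)$ or to $Z$. On $X^\circ$ we have
$p^*\OO(1)=\sL$.

For $2\le m\le 2n-4$, the scheme $Y$ is never empty, because every pencil of
forms has a degenerate member and $\dim\G(2,V)=2n-4$. Every component of $X$
has codimension at most $c$. Since $E$ is globally generated, for general $U$
the scheme $X$ has codimension $c$ and is smooth outside $D$, and $D$ is empty
or has codimension $c+2\geq 3$ in $X$.

The bundle $E$ is simple, so the tangent space of the Grassmannian at $U$ is:
\begin{equation}\label{tangent}
\Hom(\cA,\cB)\big/\bigl(\End(\cB)\,\psi+\psi\End(\cA)\bigr).
\end{equation}

\subsection{Resolutions}\label{resolutions}

Let $U\in\cG$ and let $b$ be the rank of $\cB$. We write $S^s$ for symmetric
powers, with the convention $S^0\sL=\OO_X$. For $0\le s\le c$, the sheaf $S^s\sL$
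has a resolution $\cC^s$ of length $c$, with terms:
\[
\cC^s_i=\begin{cases}
\wedge^i\cA\ts S^{s-i}\cB & \mbox{for $0\le i\le s$,}\\
\wedge^{b+i-1}\cA\ts S^{i-s-1}\cB^*\ts\det\cB^* & \mbox{for $s<i\le c$,}
\end{cases}
\]
see \cite[\S A2.6]{Ei}. Hence these sheaves are Cohen--Macaulay with support
$X$. In particular, a section of one of them vanishes if it vanishes on a dense
open subset of $X$. The complexes commute with base change, so $X$ and $\sL$ are
flat over $\cG$, and $\rho$ is a morphism. The dual of $\cC^0$ is a twist of
$\cC^d$, which gives:
\begin{equation}\label{omega}
\sW:=\omega_X(2)\cong S^d\sL.
\end{equation}
This formula also holds in families. When $c\ge2$, it shows that $X$ is not
Gorenstein at the points of $D$. Thus $D$ is exactly the locus where $X$ is not
lci, and it depends only on $X$.

We have $\wedge^rF\cong\Omega_P^{n-1-r}(n-2r)$. Bott's formulas and the Euler
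sequence give the following facts, for $1\le r\le n-1$.
\begin{enumerate}[(B1)]
\item The bundle $\wedge^rF$ has no cohomology, except that
$\HH^{r-1}(\wedge^rF)=\C$ if $n=2r$.
\item For $r\ge2$, the bundle $\wedge^rF(1)$ has no cohomology, except in degree
$r-2$ if $2r=n+1$. For $r\ge3$, the bundle $E\ts\wedge^rF$ has no cohomology,
except in degree $r-2$ if $2r\in\{n+1,n+2\}$.
\item The bundles $S^jE$, $F(1)$ and $E\ts F$ have no higher cohomology, and
$\HH^i(S^jF(2-n))=0$ for $i\le n-3$.
\end{enumerate}

\subsection{Powers of a form}

We write $a\sim b$ if $a$ and $b$ differ by a nonzero scalar, and $\iota$ for
contraction. Let $u$ be a form of rank $2\nu$, and let
$u^{-1}\in\wedge^2(V/K_u)$ be the dual bivector. For $B\in\wedge^2V$, let $\bar B$
be the image of $B$ in $\wedge^2(V/K_u)$. The contraction of $B$ with an exterior
power $u^j$ depends only on $\bar B$.

\begin{lemma}\label{powers}
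Let $1\le j\le\nu$.
\begin{enumerate}[i)]
\item We have $\iota_{u^{-1}}u^j\sim u^{j-1}$. If $j\ge2$, the map
$\bar B\mapsto\iota_Bu^j$ is injective.
\item If $j<\nu$ and $u'$ is a form with $u'^j\sim u^j$, then $u'\sim u$.
\item If $j<\nu$ and $\bar B\sim u^{-1}$, then
$\xi\mapsto\iota_B^j(u^j\wedge\xi)$ is an automorphism of $V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Lefschetz decomposition of $\wedge^\bullet(V/K_u)^*$. Recall that
multiplication by $u^i$ is injective on forms of degree $a$ if $a+i\le\nu$. If
$\bar B$ corresponds to a primitive $2$-form $\beta$ and $j\ge2$, then
$\iota_Bu^j\sim\beta\wedge u^{j-2}$. This gives i).

For ii), note that $\iota_vu^j=0$ only if $v\in K_u$, and likewise for $u'$. So
$K_{u'}=K_u$. The symplectic Lie algebra of $u$ on $V/K_u$ annihilates $u'^j$.
Multiplication by $u'^{j-1}$ is injective on $2$-forms, so this algebra
annihilates $u'$. Hence $u'\sim u$.

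For iii), the bivector $B$ is nondegenerate on $K_u^\perp\subset V^*$. Split $V^*$
as the sum of $K_u^\perp$ and its $B$-orthogonal. On the second summand, our map
is multiplication by $\iota_B^ju^j\ne0$. On the first one, it is a nonzero scalar
because $j<\nu$.
\end{proof}

\section{The cokernel sheaf}

In this section $U$ is any point of $\cG$. Our aim is to show that $\sL$
controls $U$ and its deformations. We compute with the hypercohomology of the
complexes $\cC^s$, where a group $\HH^j(\cC^s_i)$ contributes in degree $j-i$.

\begin{lemma}\label{small}
Assume $3\le m\le n-2$.
\begin{enumerate}[i)]
\item For $0\le s\le c$, the map $S^sU^*\to\HH^0(S^s\sL)$ is surjective. It is
bijective if $2s<n$. For $i>0$ we have $\HH^i(S^s\sL)=0$, unless $n$ is even and
$i=m-2$.
\item The kernel of $\Hom(F,U^*\ts\OO_P)\to\Hom(F,\sL)$ is $\C\psi$. This map is
surjective if $m\ge4$. If $m\ge5$ or $(m,n)=(4,7)$, then $\HH^1(E\ts\sL)=0$.
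\item If $\kappa:U\to V$ is linear and $\kappa(u)\in K_u$ for all $u$, then
$\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $\cC^s_i$ is a sum of copies of $\wedge^rF$, where $r=i$ if $i\le s$, and
$r=m+i-1$ if $i>s$. By (B1), a term with $i\ge1$ contributes only if $n=2r$. It
does so in degree $-1$ if $i\le s$, and in degree $m-2$ if $i>s$. This proves i).

For ii), tensor $\cC^1$ by $E$. The terms with $i\le1$ have only global sections.
By (B2), the others contribute only in degree $m-3$, and not at all if
$(m,n)=(4,7)$.

For iii), twist $\cC^2$ by $\OO_P(1)$. By (B2), the terms with $i\ge2$ contribute
only in degree $m-3\ge0$. There is no hypercohomology in degree $-1$, so the
map $\HH^0(\cC^2_1(1))\to\HH^0(\cC^2_0(1))$ is injective. This is the map
$U^*\ts V\to S^2U^*\ts V^*$ sending $\kappa$ to $u\mapsto u(\kappa(u),\cdot)$, up to
sign.
\end{proof}

\begin{lemma}\label{large}
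Assume $n-1\le m\le 2n-4$.
\begin{enumerate}[i)]
\item The map $\HH^0(S^dE)\to\HH^0(S^d\sL)$ is surjective.
\item If $m\le2n-5$, then $\HH^0(\OO_X)=\C$ and $\HH^0(\sL)=\wedge^2V^*/U$.
\item The map $\OO_X\to F\ts\sL$ given by $\pi$ induces isomorphisms on all
cohomology groups.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $\cC^s_i$ is a sum of copies of $S^{s-i}E$ if $i\le s$, and of
$S^{i-s-1}F(2-n)$ if $i>s$. Since $\OO_P(2-n)$ has no cohomology, (B3) gives i).
If $m\le2n-5$ then $c\le n-3$, so the terms with $i>s$ contribute only in
positive degree. This gives ii).

For iii), consider the flag variety $\ppp(E)$, with its projections $p$ to
$\G(2,V)$ and $q$ to $P$. Put $L=p^*\OO(1)$, and let $\cK$ be the pull-back of the
Koszul complex of $U\ts\OO(-1)\to\OO$ on $\G(2,V)$. By Kempf's construction of
the complexes $\cC^s$, see \cite[\S B.2]{La} or \cite[\S 6.1]{We}, we have
$Rq_*(\cK\ts L^s)\cong\cC^s$, compatibly with the terms of degree zero. Tensor
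$\cK$ by the relative Euler sequence:
\[
0\to\OO\to q^*F\ts L\to T_q\to0.
\]
We find that the cone of $\OO_X\to F\ts\sL$ is $Rq_*(\cK\ts T_q)$. On a fibre of
$p$, which is a line, the terms of $\cK$ are trivial and $T_q$ is a sum of copies
of $\OO(-1)$. Hence $\cK\ts T_q$ has no hypercohomology.
\end{proof}

We summarize these computations in a uniform way.

\begin{lemma}\label{key}
Assume $3\le m\le2n-5$. Then:
\begin{enumerate}[a)]
\item $\Hom(\cB,\sL)=\pi\End(\cB)$;
\item the kernel of $\Hom(\cA,\cB)\to\Hom(\cA,\sL)$ is $\psi\End(\cA)$;
\item if $m\ge4$, the maps $\Hom(\cA,\cB)\to\Hom(\cA,\sL)$ and
$\HH^1(\OO_X)\to\HH^1(\cB^*\ts\sL)$ induced by $\pi$ are surjective;
\item if $U'\in\cG$ and $\sL'\cong\sL$, then $U'=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are contained in Lemmas \ref{small} and \ref{large}.
For d), identify $\sL'$ with $\sL$, and choose an identification of $U'$ with $U$
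as abstract vector spaces. By a), we have $\pi'=\pi g$ with $g\in\End(\cB)$. The
map $g$ is invertible: for $m\le n-2$ both $\pi$ and $\pi'$ are bijective on
global sections, and otherwise $g$ is a nonzero scalar. By b), we get
$g\psi'=\psi h$ with $h\in\End(\cA)$. Hence $U'\subset U$.
\end{proof}

\section{Normal sheaf}

We now compare \eqref{tangent} with the tangent space $\HH^0(\cN)$ of the Hilbert
scheme, where $\cN$ is the normal sheaf of $X$ in $P$.

\subsection{First order deformations}

\begin{thm}\label{differential}
Let $4\le m\le2n-5$, $m\ne n-1$ and $U\in\cG$. Assume that $c=2$, or that $X$ is
lci in codimension two. Then the differential of $\rho$ at $U$ is an isomorphism
onto $\HH^0(\cN)$.
\end{thm}

\begin{proof}
Put $X^\dagger=X$ if $c=2$, and $X^\dagger=X^\circ$ otherwise. The complement of
$X^\dagger$ has codimension at least $3$. So the groups $\HH^0$ and $\HH^1$ of a
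Cohen--Macaulay sheaf with support $X$ do not change on restriction to
$X^\dagger$. We may therefore use Lemma \ref{key} on $X^\dagger$. For
$\dot\psi\in\Hom(\cA,\cB)$, write $\psi_\eps=\psi+\eps\dot\psi$, with $\eps^2=0$.

\emph{Injectivity.} Suppose that the degeneracy scheme of $\psi_\eps$ is the
trivial deformation of $X$. By \eqref{omega}, the sheaf $S^d\cok(\psi_\eps)$ is the
trivial deformation of $\sW$. We claim that $\cok(\psi_\eps)$ is the trivial
deformation of $\sL$ over $X^\dagger$. This is clear if $d=1$. Otherwise, it is a
deformation of a line bundle whose class in the vector space
$\HH^1(X^\dagger,\OO)$ is killed by $d$.

By Lemma \ref{key} a), the projection onto $\cok(\psi_\eps)$ then has the form
$\pi+\eps\pi g$, with $g\in\End(\cB)$. Composing with $\psi_\eps$ we get
$\pi(\dot\psi+g\psi)=0$. By Lemma \ref{key} b), the class of $\dot\psi$ in
\eqref{tangent} is zero.

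\emph{Surjectivity.} Let $X_\eps$ be a first order deformation of $X$ in $P$. Its
relative dualizing sheaf gives a flat deformation of $\sW$. We deduce that $\sL$
has a flat deformation $\sL_\eps$ on $X_\eps^\dagger$. This is again clear if $d=1$.
Otherwise, $d$ times the obstruction to extending the line bundle $\sL$ is the
obstruction to extending $\sW$, so it vanishes in $\HH^2(X^\dagger,\OO)$.

The obstruction to lifting $\pi$ to a map $\pi_\eps:\cB[\eps]\to\sL_\eps$ lies in
$\HH^1(X^\dagger,\cB^*\ts\sL)$. If we tensor $\sL_\eps$ by the deformation of $\OO$
with class $\xi\in\HH^1(X^\dagger,\OO)$, the obstruction changes by the image of
$\xi$. By Lemma \ref{key} c), we may thus assume that $\pi_\eps$ exists. Then
$\pi_\eps\psi=\eps t$, with $t\in\Hom(\cA,\sL)$. By the same lemma,
$t=-\pi\dot\psi$ for some $\dot\psi$, so that $\pi_\eps\psi_\eps=0$.

Hence $\sL_\eps$ is a quotient of $\cok(\psi_\eps)$, and it is annihilated by the
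maximal minors of $\psi_\eps$. Now $\sL$ is a faithful module over
$\OO_{X^\dagger}$, since it is invertible or a twist of the dualizing sheaf. By
flatness, $\sL_\eps$ is faithful over the structure sheaf of $X^\dagger_\eps$. So
$X_\eps^\dagger$ is contained in the degeneracy scheme of $\psi_\eps$. Both schemes
are flat deformations, hence they agree along $X^\dagger$. Finally, $X$ has no
embedded points, so two sections of $\cN$ that agree on $X^\dagger$ are equal.
\end{proof}

\subsection{Singular points of the Hilbert scheme}

When $D$ has codimension two, we can measure the extra deformations exactly.
Define:
\[
\cT=\ker\bigl(\sL\ts S^{d-1}\sL\to S^d\sL\bigr)(-2).
\]
This sheaf is supported on $D$.

\begin{prop}\label{excess}
Let $m\le n-3$. Assume that $m\ge6$, or that $m=5$ and $n$ is odd, or that
$(m,n)=(4,7)$. If $U\in\cG$ and $X$ is lci in codimension one, then:
\[
\hh^0(\cN)=m\left(\tbinom n2-m\right)+\hh^{m-3}(\cT).
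\]
\end{prop}

\begin{proof}
Put $r=\dim X=m-1$ and $\sL^\vee=\HHom(\sL,\omega_X)$. Multiplication gives an
isomorphism $S^{d-1}\sL(-2)\to\sL^\vee$, since both sheaves are Cohen--Macaulay
and they agree on $X^\circ$. Tensoring $\psi$ by $\sL^\vee$, we get exact sequences:
\begin{gather*}
0\to\cK\to F\ts\sL^\vee\to\cI\to0,\qquad 0\to\cI\to\cJ\to\cT\to0,\\
0\to\cJ\to U^*\ts\sL^\vee\to\omega_X\to0.
\end{gather*}
On $X^\circ$ we have $\cN\cong\HHom(\ker(\psi_{|X}),\sL)\cong\HHom(\cK,\omega_X)$. The
sheaves $\cN$ and $\HHom(\cK,\omega_X)$ satisfy Serre's condition $S_2$, so they are
isomorphic on $X$. By duality, $\hh^0(\cN)=\hh^r(\cK)$.

By Lemma \ref{small}, the groups $\HH^i(\OO_X)$ and $\HH^i(\sL)$ vanish for
$1\le i\le3$, and so does $\HH^1(E\ts\sL)$. Duality and the third sequence give
$\HH^{r-2}(\cJ)=\HH^{r-1}(\cJ)=0$ and $\hh^r(\cJ)=m^2-1$. The support of $\cT$ has
dimension at most $r-2$. So the second sequence gives
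$\hh^{r-1}(\cI)=\hh^{r-2}(\cT)$ and $\hh^r(\cI)=m^2-1$. Finally
$\HH^{r-1}(F\ts\sL^\vee)=0$ and $\hh^r(F\ts\sL^\vee)=m\binom n2-1$, and the first
sequence gives the formula.
\end{proof}

\begin{prop}\label{example}
Assume that $m\ge5$ and $c=n-m\ge4$ is even, or that $(m,n)=(4,7)$. Then there
is $U\in\cG$ such that $X$ is lci in codimension one and $\HH^{m-3}(\cT)\ne0$.
\end{prop}

\begin{proof}
It is enough to find a subspace $U_1$ of dimension less than $m$ such that:
\begin{equation}\label{bounds}
\dim X_{U_1}\le m-1,\qquad \dim D_{U_1}\le m-3,
\end{equation}
together with a Cohen--Macaulay subscheme $\Delta$ of dimension $m-3$ and a
surjection $\sL_{U_1}\to\OO_\Delta\oplus\omega_\Delta(2)$.

Indeed, add general forms to $U_1$, one at a time, until we reach a space $U$ of
dimension $m$. At each step, the new points of $X$ form the zero locus of a
general section of a globally generated bundle of rank at least $c$. The new
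points of $D$ have codimension at least $c+1$ in the previous $X$. So
\eqref{bounds} holds for $U$. Moreover $\sL$ surjects onto
$\OO_\Delta\oplus\omega_\Delta(2)$. Project the first factor of
$\sL\ts S^{d-1}\sL$ to $\omega_\Delta(2)$, and the second one to $\OO_\Delta$. If $e$
and $f$ are local sections of $\sL$ lifting $(1,0)$ and $(0,\mu)$, then
$f\ts e^{d-1}-e\ts fe^{d-2}$ is sent to $\mu$. Hence $\cT$ surjects onto
$\omega_\Delta$. Since $\dim D\le m-3$, we get $\HH^{m-3}(\cT)\ne0$.

If $(m,n)=(4,7)$, let $U_1$ be a general pencil of forms with a common
$2$-dimensional kernel $W$. Then $X_{U_1}$ is a cone over a conic, and we take its
vertex $\Delta=\p(W)=D_{U_1}$.

In the other cases, write $V=W_1\oplus W_2$, with $\dim W_1=m$ and $\dim W_2=c$.
Let $u_0$ be a symplectic form on $W_2$, extended by zero. Let $U_2$ be a general
$(m-2)$-dimensional subspace of $\wedge^2W_1^*\oplus\wedge^2W_2^*$, and put
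$U_1=\C u_0\oplus U_2$. We check \eqref{bounds} on three strata, using the
expected codimension of the degeneracy loci of general sections.

Outside $\p(W_1)\cup\p(W_2)$, the space $\wedge^2W_1^*\oplus\wedge^2W_2^*$ generates
a subbundle of $E$ of rank $n-2$, and $u_0$ vanishes nowhere. Modulo $u_0$, we
have $m-2$ general sections of a bundle of rank $n-3$. Their rank drops by one
in codimension $c$, and by two in codimension $2c+2$.

On $\p(W_2)$, modulo $u_0$, we have $m-2$ general sections of a bundle of rank
$c-2$. If $c\le m-2$, the whole stratum has dimension at most $m-3$. Otherwise,
their rank drops by one in dimension at most $m-2$, and by two in dimension at
most $2m-c-5\le m-4$.

On $\p(W_1)$, which has dimension $m-1$, the section $u_0$ vanishes. The space
$U_2$ gives $m-2$ general sections of $\Omega_{\p(W_1)}(2)$. Let $\Delta$ be their
degeneracy locus, which is non-empty of codimension two. It is the trace of
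$D_{U_1}$ on this stratum. By \eqref{omega}, the restriction of $\sL_{U_1}$ to
$\p(W_1)$ is $\OO_{\p(W_1)}\oplus\omega_\Delta(2)$.
\end{proof}

\section{Injectivity of the map $\rho$}

We fix $U,U'\in\cG$ with $X_U=X_{U'}=X$, and look for conditions that force
$U=U'$. There are four arguments, according to the values of $m$ and $n$.

\subsection{Scrolls over linear sections}

Here we assume $n\le m\le2n-4$. The next lemma is standard when $Z$ has the
expected dimension. We only know this for $X$.

\begin{lemma}\label{span}
If $U\in\cG$, any form $\alpha$ that vanishes on the scheme $Z$ lies in $U$.
\end{lemma}

\begin{proof}
Suppose not, and put $U^+=U\oplus\C\alpha$. The spaces $U$ and $U^+$ generate the
same ideal sheaf on $\G(2,V)$. So the morphism from the blow-up along $Z$ to
$\p((U^+)^*)$ misses the point $U^\perp$. It follows that the bilinear map
$V\times V\to(U^+)^*$ is not dominant, and its differential is nowhere
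surjective. This means that every line of $P$ lies in $\p(K_u)$ for some nonzero
$u\in U^+$.

Hence there is an irreducible locally closed set $S\subset\p(U^+)$, consisting of
forms of a fixed rank $e\ge2$, such that a general line lies in $\p(K_u)$ for some
$[u]\in S$. We have $\dim S\ge2e$, because $\G(2,K_u)$ has codimension $2e$. Let
$U_0\subset U^+$ be the span of $S$, and let $v$ be a general vector. The kernels
of the forms in $S\cap\p(U^+_v)$ cover a dense subset of $V$, so this intersection
has dimension at least $e$. Since $\dim U_v^+=c$, we obtain:
\begin{equation}\label{three}
3\le e+1\le\dim(U_0)_v\le c.
\end{equation}

We first show that the forms of $U_0$ have a common kernel vector. Let $[u]$ be a
smooth point of $S$, and put $K=K_u$. The affine tangent space to $S$ at $u$ has
dimension at least $2e+1$, and it consists of forms that vanish on $K\times K$.
So the restriction of $U^+$ to $K$ is spanned by $m-2e$ forms. Consider the locus
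where these forms fail to generate $\Omega_{\p(K)}(2)$. It is contained in $X$, and
it is non-empty because $m-2e\le2(n-e)-4$. Its codimension in $\p(K)$ is at most
$c-e$, so its dimension is at least $\dim X$. Thus $\p(K_u)$ contains a component
of $X_{\mathrm{red}}$. As $S$ is irreducible, one component works for all $[u]\in S$.

It follows that the cokernel of $U_0\ts\OO_P\to E$ has generic rank $t\ge1$. The
lines of $Z_{U_0}$ through any given point then form a projective space of
dimension at least $t-1$. Let $\Pi\subset P$ be a linear space of dimension $c-1$
disjoint from $X$. The lines of $Z_{U_0}$ that meet $\Pi$ form a projective set of
dimension at least $(c-1)+(t-1)-1=c+t-3$. On the other hand, by \eqref{three}:
\[
\dim U^+/U_0=(m+1)-\bigl(n-1-t+\dim(U_0)_v\bigr)\le c+t-3.
\]
So all of $U^+$ vanishes on one of these lines. This line lies in $X$ and meets
$\Pi$, a contradiction.
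\end{proof}

\begin{prop}\label{torelli-large}
If $n\le m\le2n-4$, then $\rho$ is injective on $\cG$.
\end{prop}

\begin{proof}
Given a globally generated sheaf $\mathscr F$ on $P$, consider the local relations
$\sum f_is_i=0$ among its global sections $s_i$. The corresponding elements
$\sum df_i\ts s_i$ form a subsheaf of $\Omega_P\ts\mathscr F$. Let $\cQ(\mathscr F)$ be
the quotient, twisted by $\OO_P(2)$. It is a quotient of $E\ts\mathscr F$.

We claim that $\cQ(S^dE)=S^{d+1}E$. The space $\HH^0(S^dE)$ is spanned by the $d$-th
symmetric powers of forms. So a relation can be written as
$\sum f_i(v)\,u_i(v,w)^d=0$. Differentiating with respect to $v$ in the direction
$w$, we get $\sum df_i(w)\,u_i(v,w)^d=0$. Hence the subsheaf above lies in the
kernel of $E\ts S^dE\to S^{d+1}E$, which is an irreducible homogeneous bundle. The
subsheaf is homogeneous. It is nonzero, since otherwise all relations would be
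generated by constant ones and $S^dE$ would be trivial. This proves the claim.

By Lemma \ref{large} i), all sections of $\sW=S^d\sL$ come from $\HH^0(S^dE)$. Their
relations are generated by those of $S^dE$ and by the constant relations
$U\cdot\HH^0(S^{d-1}E)$, which have zero derivative. Therefore
$\cQ(\sW)=S^{d+1}\sL$, and $E\ts\sW\to\cQ(\sW)$ is the multiplication map.

Now consider the forms $\alpha$ such that $\alpha\ts\sW$ goes to zero in $\cQ(\sW)$.
This condition depends only on $X$, and the elements of $U$ satisfy it.
Conversely, such a form satisfies $\alpha\cdot S^d\sL=0$, so it vanishes on the
scheme $Y=\ppp(\sL)$, hence on $Z$. By Lemma \ref{span}, it lies in $U$.
\end{proof}

\subsection{The adjunction map}

In this subsection and the next we assume $3\le m\le n-3$, so that $d\ge2$. For
$[v]\in X^\circ$, let $u(v)$ be a generator of $U_v$. Let $\Sigma\subset\p(U)$ be the
scheme-theoretic image of $X^\circ$ under $p$. We call $\Sigma$ \emph{full} if $n$ is
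odd and $\Sigma=\p(U)$, or if $n$ is even and $\Sigma$ is a hypersurface of degree
$n/2$.

\begin{lemma}\label{adjunction}
Assume that $X^\circ$ is dense in $X$, that $\Sigma$ and $\Sigma'$ are full, and that
$(m,n)\ne(3,6)$. Then $U=U'$.
\end{lemma}

\begin{proof}
By Lemma \ref{small} i), the map given on $X^\circ$ by $\HH^0(\sW)$ is the
composition of $p$ with the $d$-th Veronese embedding of $\Sigma$. The same holds
for $U'$. So we may identify $\Sigma$ with $\Sigma'$ and $p$ with $p'$. The two
hyperplane bundles $M$ and $M'$ on $\Sigma$ satisfy $M^d\cong M'^d$.

We show that $M\cong M'$. This is clear if $n$ is odd. If $n$ is even and $m\ge4$,
then $\Sigma$ is simply connected by the Lefschetz theorem, so $\Pic(\Sigma)$ has no
torsion.

If $m=3$ and $n=2k\ge8$, we adapt Castelnuovo's argument for smooth plane curves,
whose result is used in \cite{FF}. Let $\Gamma\subset\Sigma$ be a general divisor of
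$M'$. It has length $k$. Computing in $\p(U')$, we find
$\hh^0(\omega_\Sigma)-\hh^0(\omega_\Sigma(-\Gamma))=k-2$. So $\Gamma$ imposes $k-2$
conditions on the curves of degree $k-3$ of $\p(U)$. The Hilbert function of
$\Gamma$ increases strictly until it reaches $k$. If $\Gamma$ spanned $\p(U)$, it
would thus impose at least $k-1$ conditions. Hence $\Gamma$ lies on a line of
$\p(U)$, and there is a nonzero map $\sigma:M'\to M$.

Every pencil of sections of $M$ or $M'$ contains a nonzerodivisor. So the kernel
of $\sigma:U'^*\to U^*$ has dimension at most one, and its image contains a
nonzerodivisor. Then $\sigma$ is injective. It is therefore bijective on global
sections, and it is an isomorphism because $M$ is globally generated.

In all cases, we obtain identifications $U'^*=\HH^0(M')\cong\HH^0(M)=U^*$ under which
$\pi'=\pi$ on $X^\circ$. So $\pi\psi'$ vanishes on $X^\circ$, hence on $X$. By Lemma
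\ref{small} ii), the map $\psi'$ is a multiple of $\psi$.
\end{proof}

If $X$ is reduced, then $X^\circ$ is dense, and Lemma \ref{small} i) has the
following consequence.
\begin{equation}\label{nonvanishing}
\parbox{0.84\textwidth}{A homogeneous polynomial on $U$ of degree $s\le d+1$, with
$2s<n$, is zero if it vanishes at $u(v)$ for all $[v]\in X^\circ$.}
\end{equation}

\begin{lemma}\label{dichotomy}
Assume that $X$ is reduced. If $n\le2d+4$, then $\Sigma$ is full. If $n\ge2d+5$, the
general form in $U$ has rank at least $2d+4$.
\end{lemma}

\begin{proof}
Let $2\nu$ be the rank of the general form. Suppose that $2\nu<n$ and $\nu\le d+1$.
Apply \eqref{nonvanishing} to the coefficients of $u^\nu$. We find $[v]\in X^\circ$
such that $u(v)$ has rank $2\nu$. Near the corresponding point, $Y$ is isomorphic
to $X$, and it is a bundle of projective spaces of dimension $n-2\nu-1$ over an
open subset of $\p(U)$. Since $\dim X=m-1$, we get $n=2\nu+1$ and $\Sigma=\p(U)$.

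This proves the second statement. It also proves the first one, unless
$n=2\nu\le2d+4$. In that case $\Sigma$ lies in the pfaffian hypersurface $\Pf=0$,
which has degree $\nu$. By \eqref{nonvanishing}, it lies in no hypersurface of
smaller degree, so $\Pf$ has no multiple factors. Let $f$ be an irreducible factor
of $\Pf$, and let $\partial f$ be a nonzero partial derivative. The polynomial
$(\Pf/f)\,\partial f$ has degree $\nu-1$, so it is nonzero at some $u(v)$. This is a
smooth point of the pfaffian hypersurface, lying on $f=0$. Hence $Y$ is a
$\p^1$-bundle over this hypersurface near $u(v)$, and $\Sigma$ contains the component
$f=0$.
\end{proof}

For nets of forms, reducedness is not needed.

\begin{lemma}\label{nets}
If $m=3$, $n\ge7$ and $U\in\cG$, then $D$ is finite and $\Sigma$ is full.
\end{lemma}

\begin{proof}
Since $X$ is a surface, every nonzero form in $U$ has corank at most $3$. Suppose
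that a subspace of $U$ of dimension $j\ge2$ has a common kernel $K\ne0$. Its
degeneracy locus is a cone with vertex $\p(K)$, of dimension at least
$j-1+\dim K$. Hence $j=2$ and $\dim K=1$. So $[v]\mapsto U_v$ is an injective
morphism from $D$ to the plane of pencils in $U$.

We use a consequence of Kronecker's normal form. If all members of a pencil of
forms on $\C^{2j+1}$ have corank one, their kernels describe a rational normal
curve of degree $j$.

If $n$ is even and $[v]\in D$, this applies to $U_v$ on $V/\C v$. So $X$ has a
component which is a cone over a curve of degree $n/2-1$, with unique vertex
$[v]$. Hence $D$ is finite.

If $n$ is odd, only finitely many points of $\p(U)$ have corank $3$, since their
kernels are distinct planes in $X$. Each pencil $U_v$ contains one of them, because
$V/\C v$ has even dimension. If $D$ contained an irreducible curve, all the
corresponding pencils would pass through the same point $[u_0]$ of corank $3$, and
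they would cover $\p(U)$. Every form of $U$ would then have a kernel vector in
$K_{u_0}$. But the kernels of a general pencil in $U$ span a space of dimension
$(n+1)/2>3$. So $D$ is finite in this case too.

Now $Y$ is the zero scheme of a section of $\OO_{\p(U)}(1)\boxtimes E$, and it has
the expected dimension $2$. So it is Cohen--Macaulay, $X^\circ$ is schematically
dense in it, and $\OO_Y$ has a Koszul resolution with terms
$\OO_{\p(U)}(-i)\boxtimes\wedge^iF$. By (B1), the sheaf $p_*\OO_Y$ is $\OO_{\p(U)}$ if
$n$ is odd, and is the cokernel of an injective map
$\OO_{\p(U)}(-n/2)\to\OO_{\p(U)}$ if $n$ is even.
\end{proof}

\subsection{Linear syzygies of the dualizing sheaf}

When $n\ge2d+5$, the scheme $\Sigma$ need not be full. We use instead the spaces:
\[
R_j=\HH^0(\Omega_P^j(j)\ts\sW)\subset\wedge^jV^*\ts\HH^0(\sW),
\]
which depend only on $X$. Since $2d<n$, Lemma \ref{small} i) identifies
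$\wedge^jV^*\ts\HH^0(\sW)$ with the space of homogeneous polynomial maps
$U\to\wedge^jV^*$ of degree $d$.

\begin{lemma}\label{syzygies}
Assume that $X$ is reduced and $n\ge2d+5$. Then $R_{2d}$ is spanned by the map
$u\mapsto u^d$, and $R_{2d-2}$ consists of the maps:
\begin{equation}\label{classes}
u\mapsto y(u)\,u^{d-1}+\iota_Bu^d,\qquad y\in U^*,\quad B\in\wedge^2V.
\end{equation}
\end{lemma}

\begin{proof}
The values of these maps at $u$ are killed by $\iota_v$ for all $v\in K_u$. As $X$ is
reduced, the maps belong to $R_{2d}$ and $R_{2d-2}$ respectively.

Next we compute dimensions. By the Euler sequence, $\wedge^iF$ has a resolution
whose term in position $a$ is $\wedge^{i-a}V\ts\OO_P(-i-a)$, for $0\le a\le i$. For
$0\le t\le n-1$, the bundle $\Omega^j_P(j-t)$ has no cohomology, except that
$\HH^j=\C$ if $t=j$. Let $j\le2d$, and tensor $\cC^d$ by $\Omega^j_P(j)$. The last
term of $\cC^d$ is $\OO_P(2-n)$, which contributes nothing. For $i\le d$, the term
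$\cC_i^d$ contributes $S^{d-i}U^*\ts\wedge^{2i-j}V$ in degree zero if $i\le j\le2i$,
and nothing else. Hence $\dim R_{2d}=1$ and $\dim R_{2d-2}=m+\binom n2$.

The map $u\mapsto u^d$ is nonzero by Lemma \ref{dichotomy}. It remains to see that
\eqref{classes} vanishes only for $y=0$, $B=0$. If it vanishes, then Lemma
\ref{powers} i) shows that, for general $u$, we have $\bar B=\lambda\,y(u)\,u^{-1}$
with a nonzero constant $\lambda$. View $u$ as a map $V\to V^*$ and $B$ as a map
$V^*\to V$. Then $uBu=\ell(u)u$ on $U$, for a linear form $\ell\sim y$. For each
$w\in V$, the linear map $u\mapsto Buw-\ell(u)w$ takes $u$ into $K_u$. By Lemma
\ref{small} iii), we get $Bu=\ell(u)\,\mathrm{id}$ for all $u\in U$. If $\ell\ne0$, then
$B$ is invertible and $\dim U=1$, which is false. So $y=0$, and the image of $B$
lies in the kernel of every $u\in U$. By Lemma \ref{small} iii) again, $B=0$.
\end{proof}

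\begin{prop}\label{torelli-syzygies}
If $X$ is reduced and $n\ge2d+5$, then $U=U'$.
\end{prop}

\begin{proof}
For $[v]\in X^\circ$, write $u=u(v)$ and $u'=u'(v)$. We apply Lemma \ref{syzygies} to
both $U$ and $U'$, and evaluate at $[v]$, where the fibre of $\sW$ has dimension
one. From $R_{2d}$ we get:
\begin{equation}\label{first}
u'^d\sim u^d.
\end{equation}
From $R_{2d-2}$ we get, for each $y'\in U'^*$, a pair $(y,B)$ such that for all $v$:
\begin{equation}\label{second}
y'(u')\,u'^{d-1}\sim y(u)\,u^{d-1}+\iota_Bu^d.
\end{equation}
Let $X^+$ be the set of points of $X^\circ$ where $u$ has rank at least $2d+2$. On
$X^+$, \eqref{first} and Lemma \ref{powers} ii) give $u'\sim u$. Then \eqref{second}
and Lemma \ref{powers} i) show that $\bar B$ is a multiple of $u^{-1}$ on $X^+$. We
distinguish two cases.

\emph{Suppose that, for some $y'$, we have $\bar B\ne0$ at some $[v_0]\in X^+$.}
Consider the polynomial map of degree $d+1$:
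\[
\Phi:U\to\wedge^2V^*,\qquad \Phi(u)=\iota_B^d\,u^{d+1}.
\]
On $X^+$, the form $\Phi(u(v))$ is a multiple of $u(v)\in U\cap U'$. On the rest of
$X^\circ$ it is zero. By \eqref{nonvanishing}, we have $\Phi(U)\subset U\cap U'$.

We show that the differential of $\Phi$ at $u_0=u(v_0)$ is injective. Let $\dot u\in U$
satisfy $\iota_B^d(u_0^d\wedge\dot u)=0$. Contracting with $v_0$, we obtain
$\iota_B^d(u_0^d\wedge\iota_{v_0}\dot u)=0$. By Lemma \ref{powers} iii), we have
$\iota_{v_0}\dot u=0$, so $\dot u\in U_{v_0}=\C u_0$. Since $\Phi(u_0)\ne0$ by Lemma
\ref{powers} i), it follows that $\dot u=0$. Hence $\dim(U\cap U')\ge m$, and $U=U'$.

\emph{Suppose that, for all $y'$, we have $\bar B=0$ on $X^+$.} Then $\iota_Bu^{d+1}$
vanishes at every $u(v)$, so it vanishes on $U$ by \eqref{nonvanishing}. By Lemmas
\ref{dichotomy} and \ref{powers} i), we have $\bar B=0$ for general $u\in U$. So
$\iota_Bu^d$ vanishes on $U$.

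Now let $u=u(v)$ have rank at least $2d$. By \eqref{first}, we have $u'^d\ne0$.
Choosing $y'$ with $y'(u')\ne0$ in \eqref{second}, we get $u'^{d-1}\sim u^{d-1}$. So
$u'\sim u$ by Lemma \ref{powers} ii). Thus, if $z\in U^*$ vanishes on $U\cap U'$, the
map $u\mapsto z(u)\,u^d$ vanishes at every $u(v)$. It has degree $d+1$, so $z=0$ by
\eqref{nonvanishing}. Again $U=U'$.
\end{proof}

\subsection{Hypersurfaces}

For $m=n-1$, the dualizing sheaf carries no information on $\sL$. We identify $\sL$
in the class group instead.

\begin{prop}\label{hypersurface}
Let $m=n-1$ and $n\ge6$, and assume that $Z$ is smooth of dimension $n-3$. Then $X$
is a singular hypersurface of degree $n-2$, and it determines $U$.
\end{prop}

\begin{proof}
The variety $Y$ is a $\p^1$-bundle over $Z$, so it is smooth and irreducible of
dimension $n-2$. Hence $X$ is an irreducible hypersurface of degree $c_1(E)=n-2$, and
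$X^\circ$ is dense and smooth. Let $L$ and $H$ be the pull-backs to $Y$ of the
hyperplane classes of $Z$ and $P$. By the Lefschetz theorem, they form a basis of
$\Pic(Y)$. The class of $Y$ in $\ppp(E)$ is $L^{n-1}$. So $L^jH^{n-2-j}$ is the
coefficient of $t^{j+1}$ in the Segre series $(1-2t)/(1-t)^n$, that is:
\[
H^{n-2}=n-2,\qquad LH^{n-3}=\frac{n(n-3)}2,\qquad L^2H^{n-4}=\frac{n(n+1)(n-4)}6.
\]

We claim that $q^{-1}(D)$ contains no prime divisor $\Delta$. The fibres of $q$ over $D$
are mapped isomorphically by $p$ onto linear subspaces of $Z$ of positive dimension.
If $p(\Delta)=Z$, then $Z$ is covered by lines, and one of them is free. This is
impossible, because $-K_Z$ has degree $1$ on lines. Otherwise $\Delta$ is pulled back
from $Z$, so it is a positive multiple of $L$. This is impossible too, because
$\Delta H^{n-3}=0$.

Therefore $\Pic(X^\circ)=\mathbb ZL\oplus\mathbb ZH$ and $\codim_XD\ge3$. In particular
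$X$ is singular, since a smooth hypersurface of dimension at least $3$ has Picard
number one.

Now let $X_{U'}=X$. The sheaf $\sL'$ is invertible on the smooth locus of $X$. Write its
class on $X^\circ$ as $L'=aL+bH$. The section $S$ of $X$ by a general $\p^3$ is a smooth
surface contained in $X^\circ$. The resolutions of $\sL$ and $\sL'$ have the same terms,
so their restrictions to $S$ have the same Hilbert polynomial. As $K_S$ is a multiple
of $H$, the Riemann--Roch theorem gives $L'H=LH$ and $L'^2=L^2$ on $S$. On this surface
we have:
\[
(LH)^2-L^2\cdot H^2=\frac{n(n-1)(n^2-7n+16)}{12}\ne0.
\]
Replacing $L$ by $L'$ multiplies this number by $a^2$, so $a=\pm1$. If $a=-1$, then
$b(n-2)=n(n-3)$, so $n-2$ divides $2$, which is false. Hence $a=1$ and $b=0$. The sheaves
$\sL$ and $\sL'$ are Cohen--Macaulay and isomorphic on $X^\circ$, so they are isomorphic.
We conclude by Lemma \ref{key} d).
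\end{proof}

\begin{remark}
Some assumption is needed here, even for reduced $X$. The forms $x_i\wedge x_{i+1}$, for
$1\le i\le n-1$, have degeneracy locus $x_2\cdots x_{n-1}=0$. Permuting
$x_2,\dots,x_{n-1}$, we get $(n-2)!$ points in one fibre of $\rho$.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of the main theorem]
We start with B). The case $m\ge n$ is Proposition \ref{torelli-large}. If $m=n-2$, then
$\sL\cong\omega_X(2)$, and Lemma \ref{key} d) applies. Let $m\le n-3$. If $m=3$, we use
Lemmas \ref{nets} and \ref{adjunction}. If $X$ is reduced, we use Lemmas \ref{dichotomy}
and \ref{adjunction} when $n\le2d+4$, and Proposition \ref{torelli-syzygies} when
$n\ge2d+5$. Part C) is Proposition \ref{hypersurface}.

For A), let $\cG_0\subset\cG$ be the set in the statement. For $c\ge3$ it is defined by
$\codim_XD\ge3$, so it is open and dense. By Theorem \ref{differential}, the map $\rho$ is
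unramified on $\cG_0$. So at each point of $\rho(\cG_0)$ the Hilbert scheme has dimension
at least $\dim\cG_0$, which is also the dimension of its tangent space. Hence the Hilbert
scheme is smooth there, and $\rho$ is \'etale on $\cG_0$. The general $X_U$ is reduced, so
$\rho$ is generically injective by B). A birational \'etale morphism of smooth varieties
is an open immersion.

Finally, take $U$ as in Proposition \ref{example}. By A), the point $X_U$ lies on a
component of the Hilbert scheme of dimension $m\left(\binom n2-m\right)$. By Proposition
\ref{excess}, the tangent space at $X_U$ is larger. This proves D).
\end{proof}

\begin{proof}[Proof of the corollary]
The case $m=2$ is in \cite{T2}. For $m=3$ and $n\ge5$, see \cite{BM} and \cite{T1}. For
$(m,n)=(3,4)$, the general $X_U$ is a smooth quadric and $Z_U$ is either of its two
rulings. For $(4,5)$, it is the Segre cubic, and $Z_U$ is any of its six families of
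lines parametrized by quintic del Pezzo surfaces. These families are classical and are
permuted transitively by the automorphisms of the cubic, see \cite{Do} and the
introduction of \cite{BCV}. All other cases of i) follow from B) and C).

Dominance for $4\le m\le2n-5$, $m\ne n-1$, follows from A). For $m=n-1$ and $n\ge5$, the
general $X_U$ is a singular hypersurface, so $\rho$ is not dominant. For $m=2n-4$, the
general $X_U$ is a disjoint union of $N=\frac1{n-1}\binom{2n-4}{n-2}$ lines, where $N$ is
the degree of $\G(2,V)$. So $\dim\cH_m(V)=mN$, while
$\dim\cG=m\left(\binom{n-2}2+1\right)$. These numbers are equal for $n=4$, and the first
is larger for $n\ge5$.
\end{proof}

For $m\ge3$, $m\ne n-1$ and $(m,n)\ne(3,6)$, parts A) and B) show that $\rho$ can fail to
be injective only if $4\le m\le n-3$. Moreover, the scheme $X_U$ must then be non-reduced
and not lci in codimension two. We know of no such failure.

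\begin{problem}\label{problem}
For $4\le m\le n-3$, is $\rho$ injective on the whole of $\cG$?
\end{problem}

\end{document}
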